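\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sat}{Sat}

\begin{document}

\title{On the word problem for Hanoi Towers groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the largest number of sections of an element of length at most $n$ in the Hanoi Towers group $H_m$, $m\ge4$, is $\exp\Theta((\log n)^{m-3}\log\log n)$. In particular, this number is not polynomially bounded for $m=4$, contrary to a suggestion of Bondarenko. We solve the word problem for $H_m$ within the same time bound and show that, under the Exponential Time Hypothesis, the bound is optimal up to a constant factor in the exponent. Under this hypothesis, the word problem for $H_m$ is therefore neither in $\mathbf P$ nor $\mathbf{coNP}$-complete.

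We also estimate the residual finiteness growth of $H_m$ and deduce, unconditionally, that $H_m$ embeds neither in $H_{m-1}$ nor in a finitely generated contracting group.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=\{0,1,\dots,m-1\}$, $m\ge3$, and let $X^*$ be the rooted tree whose vertices are the finite strings over $X$. For distinct $i,j\in X$, let $a_{ij}=a_{ji}$ be the automorphism of $X^*$ that finds the first occurrence of $i$ or $j$ in a string, if there is one, and replaces it by the other of these two letters. The \emph{Hanoi Towers group}, introduced by Grigorchuk and \v Suni\'c \cite{GS}, is
\[
H_m=\langle\, a_{ij} \mid 0\le i<j<m \,\rangle .
\]
A vertex $x_1\dots x_L$ represents the position of the Tower of Hanoi game in which the $t$th smallest disk lies on the peg $x_t$, and $a_{ij}$ makes the legal move between the pegs $i$ and $j$. Thus the word problem for $H_m$ asks whether a given list of pairs of pegs, read as a sequence of moves, restores every position with any number of disks.

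All actions are right actions and all logarithms are binary. The \emph{section} $g|_v$ of an automorphism $g$ at a vertex $v$ is defined by $(vu)^g=v^gu^{g|_v}$. Let $\A$ consist of the generators $a_{ij}$ and the identity $e$. By a \emph{word} we mean a word over $\A$. Every section of $s\in\A$ is $s$ or $e$, so the rule
\[
(w'w'')|_v=w'|_v\,w''|_{v^{w'}}
\]
defines the section of a word as a word of the same length. The \emph{section growth function} $\theta_m(n)$ is the largest number of distinct words $w|_v$, $v\in X^*$, for a word $w$ with $|w|\le n$. Counting distinct automorphisms instead, we get a function $\bar\theta_m(n)\le\theta_m(n)$. It is the largest number of states in the minimal automaton of an element of length at most $n$.

A word represents the identity if and only if all of its sections act trivially on $X$. For contracting groups, such as $H_3$, this criterion leads to a polynomial time algorithm \cite[Proposition 2.13.10]{Nek}. The word problem is solvable in quasilinear time for groups generated by automata of polynomial activity \cite{B24}, whereas for a general automaton group it can be $\mathbf{PSPACE}$-complete \cite{WW}.

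For $m\ge4$, the group $H_m$ is not contracting \cite{GS} and its generators have exponential activity. The best earlier estimate known to us is due to Bondarenko \cite{B14}, who bounded both $\theta_m(n)$ and the time needed for the word problem by $\exp O((\log n)^{m-2})$. Having computed $\theta_4(n)$ for $n\le12$, he suggested that $\theta_4$ may grow polynomially, perhaps quadratically, which would put the word problem for $H_4$ in $\mathbf P$. This leaves the following open.

\begin{prob}\label{P1}
Let $m\ge4$.

$(\mathrm a)$ Is $\theta_m(n)$ bounded by a polynomial?

$(\mathrm b)$ Is the word problem for $H_m$ solvable in polynomial time?
\end{prob}

From now on, $m\ge4$ is fixed and all constants may depend on $m$. Both questions turn out to be governed by the function
\[
\Lambda_m(n)=(\log n)^{m-3}\log\log n .
\]
The answer to part (a) is negative for every $m$.

\begin{thm}\label{T1}
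There are constants $c,C>0$ such that, for all large $n$,
\[
2^{c\Lambda_m(n)}\le\bar\theta_m(n)\le\theta_m(n)\le2^{C\Lambda_m(n)} .
\]
In particular, $\theta_4(n)=n^{\Theta(\log\log n)}$.
\end{thm}

The proof of the upper bound also gives a better running time.

\begin{thm}\label{T2}
The word problem for $H_m$ belongs to $\mathbf{coNP}$ and is solvable in deterministic time $2^{O(\Lambda_m(n))}$.
\end{thm}

In the opposite direction, a word of length $n$ can test a Boolean formula on all values of a constant times $\Lambda_m(n)$ variables. As usual, a CNF is a conjunction of clauses, each of which is a disjunction of literals.

\begin{thm}\label{T3}
There is an algorithm which, given a power of two $k\ge2$ and a CNF $\varphi$ with at most $k^{m-3}\log k$ variables and at most $2^k$ clauses, constructs in time $2^{O(k)}$ a word $W_\varphi$ such that $W_\varphi=1$ in $H_m$ if and only if $\varphi$ is unsatisfiable.
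\end{thm}

By Theorem~\ref{T2}, a negative answer to Problem~\ref{P1}(b) implies $\mathbf P\ne\mathbf{NP}$. We obtain this answer under either of two standard hypotheses. The Exponential Time Hypothesis (ETH) \cite{IP} asserts that, for some $\varepsilon>0$, the satisfiability of 3-CNFs in $N$ variables cannot be decided in time $O(2^{\varepsilon N})$. The weaker hypothesis $\mathbf{FPT}\ne\mathbf{W[1]}$ \cite{DF} asserts that the existence of an $r$-clique in a graph with $n$ vertices cannot be decided in time $f(r)n^{O(1)}$ with $f$ computable.

\begin{cor}\label{C1}
$(\mathrm a)$ If ETH holds, then there is $c>0$ such that the word problem for $H_m$ is not solvable in time $O(2^{c\Lambda_m(n)})$. Moreover, this problem is then neither in $\mathbf P$ nor $\mathbf{coNP}$-complete.

$(\mathrm b)$ If $\mathbf{FPT}\ne\mathbf{W[1]}$, then the word problem for $H_m$ is not in $\mathbf P$.
\end{cor}

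There is a similar consequence for isoperimetric functions. The Dehn $1$-function of a possibly infinite presentation \cite{GI} is the variant of the Dehn function that counts the edges of van Kampen diagrams rather than their faces.

\begin{cor}\label{C2}
Assume that the unsatisfiable 3-CNFs in $N$ variables cannot be recognized in nondeterministic time $2^{o(N)}$. Then $H_m$ does not embed in a finitely presented group with polynomially bounded Dehn function. Nor does $H_m$ have a presentation on the generators $a_{ij}$ whose set of relators is in $\mathbf{NP}$ and whose Dehn $1$-function is polynomially bounded.
\end{cor}

Our remaining results need no hypotheses. The \emph{depth} of a word $w$ is the least $L$ such that every section of $w$ has the form $w|_v$ with $|v|\le L$. Let $d_m(n)$ be the largest depth of a word of length at most $n$. The main theorem of \cite{B14} is the bound $d_m(n)=O((\log n)^{m-2})$. We show that this bound is sharp, so Theorem~\ref{T2} cannot come from a better estimate of the depth. For a finitely generated residually finite group $G$, let $\rho_G(n)$ be the least integer such that every nontrivial element of length at most $n$ survives in a quotient of order at most $\rho_G(n)$.

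\begin{thm}\label{T4}
Both $d_m(n)$ and $\log\log\rho_{H_m}(n)$ are $\Theta((\log n)^{m-2})$.
\end{thm}

\begin{cor}\label{C3}
The group $H_m$ is not isomorphic to a subgroup of $H_{m-1}$ or of a finitely generated contracting self-similar group of tree automorphisms.
\end{cor}

Let us indicate what is taken from earlier work. Lemma~\ref{depth} is Bondarenko's depth estimate in the form that we need; compare also Szegedy's bound \cite{Sz} for the game. Parking the small disks on a spare peg is the idea of Frame and Stewart \cite{FS}. Applying one sequence of moves to two positions at once was studied, for three pegs, by \v Suni\'c \cite{Su}. The simulation of conjunctions by commutators follows Barrington \cite{Ba}, and was used for groups acting on trees in \cite{BFLW,WW}. The groups $H_m$ were known to be weakly branch and have recently been shown to be branch by Saha \cite{Sa}. Lemma~\ref{elem} rests on an effective form of the former property; for its commutator argument, compare \cite[Lemma 3.2]{Sa}. Estimating $\rho_G$ by means of short elements acting deep in the tree is the method of Bou-Rabee and Myropolska \cite{BM}.

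The main new steps are the counting argument of Lemma~\ref{count}, the transport of a large family of sparse positions by one short word in Lemma~\ref{transport}, and the construction of a short word supported on just these positions in Lemma~\ref{product}.

We do not determine the constants in Theorem~\ref{T1}, and we have no converse to Theorem~\ref{T3}.

\begin{prob}
Does $\log\theta_m(n)/\Lambda_m(n)$ converge? Can the word problem for words of length at most $2^k$ be reduced, in time $2^{O(k)}$, to the unsatisfiability of a CNF in $O(k^{m-3}\log k)$ variables?
\end{prob}

\section{Proof of Theorem~\ref{T2}}

The \emph{support} $\supp w\subseteq X$ of a word $w$ is the set of indices of the generators that occur in $w$. For $x\in X$, the word $w|_x$ is obtained by following one disk that starts on the peg $x$ and replacing by $e$ each letter that moves it. Hence $\supp(w|_x)\subseteq\supp w$, and the words $w|_x$ and $w$ differ if and only if $x\in\supp w$.

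Call a vertex $x_1\dots x_r$ \emph{active} for $w$ if
\[
x_i\in\supp(w|_{x_1\dots x_{i-1}}),\qquad i=1,\dots,r .
\]
Deleting from a vertex the letters that do not change the current section, we see that every section of $w$ is its section at an active vertex.

Let $D_j(k)$ be the supremum of the lengths of active vertices for words $w$ with $|w|\le2^k$ and $|\supp w|\le j$. Thus such a word changes at most $D_j(k)$ times in any sequence of passages to sections at letters.

\begin{lem}\label{depth}
If $2\le j\le m$ and $k\ge0$, then $D_j(k)\le(2k+1)^{j-2}$.
\end{lem}

\begin{proof}
Clearly, $D_j(0)=1$. Also $D_2(k)=1$, because a disk on one of the two pegs is moved by every letter other than $e$.

Let $j\ge3$ and $w=w'w''$, where $|w'|,|w''|\le2^k$, and let $P\supseteq\supp w$ have $j$ elements. Read an active vertex for $w$ letter by letter. At each step, both halves are replaced by their sections at letters of $P$. So a half changes at every step for as long as its support is $P$. After $D_j(k)$ steps, neither half can have support $P$, since it would have changed $D_j(k)$ times and could be changed once more. Each later step changes at least one of the halves. Therefore
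\[
D_j(k+1)\le D_j(k)+2D_{j-1}(k),
\]
and, by induction, the right side is at most $(2k+3)(2k+1)^{j-3}\le(2k+3)^{j-2}$.
\end{proof}

\begin{lem}\label{count}
A word $w$ with $|w|\le2^k$, $k\ge2$, has at most $2^{O(k^{m-3}\log k)}$ active vertices.
\end{lem}

\begin{proof}
We give a rule that predicts each letter of an active vertex from $w$ and the preceding letters, and show that it makes few mistakes.

Call a word \emph{narrow} if its support has at most $m-2$ elements, and \emph{wide} otherwise. By Lemma~\ref{depth}, a narrow word of length at most $2^k$ can change at most
\[
D=(2k+1)^{m-4}
\]
times. Single letters are narrow because $m\ge4$.

The reading is divided into stages. At the start of a stage, factor the current section into the least possible number $b$ of narrow subwords, choosing the factorization by a fixed rule. If $b\le1$, then at most $D$ letters remain to be read, and we predict $0$ for all of them.

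Suppose that $b\ge2$. Group the first $2t$ factors into $t=\lfloor b/2\rfloor$ pairs of adjacent factors. We regard each pair as a subword, occupying the same places in all subsequent sections. By the minimality of $b$, all pairs are initially wide. The stage continues as long as more than $t/2$ pairs are wide.

Let the current section be $\alpha\pi\beta$, where $\pi$ is a wide pair. A letter $x$ leaves $\pi$ unchanged if and only if $x^\alpha\notin\supp\pi$. Since $\alpha$ permutes $X$, there is at most one such $x$. We predict the least letter among those that leave the largest number of wide pairs unchanged. The sets of wide pairs left unchanged by different letters are disjoint, so any other letter leaves at most half of the wide pairs unchanged. Consequently, each mistake changes more than $t/4$ pairs. On the other hand, a pair consists of two narrow factors and can change at most $2D$ times. Hence there are at most $8D$ mistakes in the stage.

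When the stage ends, at least $t/2\ge b/6$ pairs have become narrow, so the section is a product of at most $5b/6$ narrow words. Since initially $b\le2^k$ and $(6/5)^4>2$, there are at most $4k$ stages with $b\ge2$. The total number of mistakes is thus at most
\[
E=(32k+1)D=O(k^{m-3}).
\]

An active vertex is determined by its length, which is at most $L=(2k+1)^{m-2}$, and by the places and values of the mispredicted letters. So there are at most $(L+1)(mL+1)^E$ active vertices, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
A word $w$ is nontrivial in $H_m$ if and only if $w|_v$ acts nontrivially on $X$ for some active vertex $v$. By Lemma~\ref{depth}, such a vertex is a certificate that can be checked in polynomial time. The active vertices form a rooted subtree of $X^*$, which can be traversed in polynomial time per vertex. It remains to apply Lemma~\ref{count} with $k=\lceil\log n\rceil$ and to note that $\log n=O(\Lambda_m(n))$.
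\end{proof}

\section{Proof of Theorem~\ref{T3}}

Write $H=H_m$. Recall that $H$ is transitive on each level $X^L$. In this section, equalities between words and between sections are equalities of automorphisms. We put $g^f=f^{-1}gf$ and $[f,g]=f^{-1}g^{-1}fg$, and denote the derived subgroup of a group $G$ by $G'$.

For $U\subseteq X^L$ and an automorphism $g$, let $U*g$ be the automorphism that fixes $X^L$ pointwise, has section $g$ at the vertices of $U$, and has trivial section at the other vertices of $X^L$. We abbreviate $\{v\}*g$ to $v*g$. The map $g\mapsto U*g$ is a homomorphism, and $U*(V*g)=UV*g$. We will use three identities:
\begin{align}
[U*f,V*g]&=(U\cap V)*[f,g] &&\text{if } U,V\subseteq X^L; \label{and}\\
(U*g)^f&=U*g^y &&\text{if } u^f=u,\ f|_u=y \text{ for all } u\in U; \label{conj}\\
[[f,U*g_1],U*g_2]&=U*[g_1,g_2] &&\text{if } U\subseteq vX^*,\ v^f\ne v. \label{double}
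\end{align}
The first two are immediate. The third is the standard double commutator identity, see \cite{G00}. It holds because $[f,U*g_1]=(U*g_1^{-1})^f(U*g_1)$, where the first factor acts only below $v^f$ and hence commutes with $U*g_1$ and $U*g_2$.

For $P\subseteq X$, a \emph{$P$-word} is a word with support in $P$, and $H_P$ is the subgroup of elements represented by $P$-words. Let $v_P$ be the string obtained from $v$ by deleting the letters outside $P$. An element $g\in H_P$ ignores these letters: it leaves them in place, acts on the substring $v_P$, and satisfies $g|_v=g|_{v_P}$. In particular, $H_P$ acts faithfully on $P^*$. We write $v*_Pg$ for the analogue of $v*g$ on the tree $P^*$. When this automorphism belongs to $H_P$, we also regard it as an element of $H$.

A word is \emph{even} if each $a_{ij}$ occurs in it an even number of times. The first lemma is an effective form of known facts; part (b) expresses that $H_3$ is regular branch over $H_3'$ \cite{GS}.

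\begin{lem}\label{basic}
Let $|P|\ge3$, $v\in P^*$, and let $w$ be a nonempty $P$-word. The following can be constructed in time $2^{O(|v|+1)}|w|$.

$(\mathrm a)$ A $P$-word that fixes $v$ and has section $w$ at $v$.

$(\mathrm b)$ An even $P$-word representing $v*_Pw$, provided that $|P|=3$ and $w$ is even.
\end{lem}

\begin{proof}
It suffices to do this in linear time when $v=x$ is a letter, and then to iterate.

(a) Keep a letter $a_{ij}$ of $w$ if $x\notin\{i,j\}$. Otherwise, replace it by $a_{xr}a_{ij}a_{xr}$, where $r\in P\setminus\{i,j\}$.

(b) Let $P=\{p,q,r\}$. The even $P$-words represent exactly the elements of $H_P'$. Consider the subgroup $\{g\in H_P\mid x*_Pg\in H_P'\}$. It is normal in $H_P$ by (a), and conjugation by $a_{xy}$ shows that it does not depend on $x\in P$. The word $a_{pq}a_{qr}a_{pr}a_{qr}$ fixes $p,q,r$ and has there the sections $a_{qr}$, $a_{qr}$, $a_{pq}a_{pr}$, respectively. Hence
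\[
(a_{pq}a_{qr}a_{pr}a_{qr})^2=r*_P[a_{pq},a_{pr}].
\]
By symmetry, the subgroup contains the commutators of all pairs of generators. Thus $x*_PH_P'\subseteq H_P'$.

The even $P$-words form a subgroup of index $8$ in the free product of three groups of order $2$. For each of its finitely many Schreier generators $y$, fix an even word for $x*_Py$. Now rewrite $w$ in these generators and substitute. This takes linear time.
\end{proof}

Let $B$ be the set of those $g\in H$ for which there is an algorithm that, given $v\in\{0,1\}^*$, produces a word representing $v*g$ in time $2^{O(|v|+1)}$. The algorithm and the constant may depend on $g$. Clearly, $B$ is a subgroup and $0*B\subseteq B$. By Lemma~\ref{basic}(a) and \eqref{conj}, $B$ is normal in $H$.

\begin{lem}\label{elem}
There are $h\in B'$ and $d\ge1$ such that $h$ moves the vertex $0^d$ and $0^d*h\in\N'$, where $\N$ is the normal closure of $h$ in $H$.
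\end{lem}

\begin{proof}
First we show that $B\ne1$. For $2\le r<m$, put $P_r=\{0,1,r\}$ and $y_r=[a_{01},a_{0r}]$. Given $v\in\{0,1\}^*$, let $g_r=v*_{P_r}y_r$, as constructed in Lemma~\ref{basic}(b). Each $g_r$ fixes $X^{|v|}$ pointwise and has section $y_r$ at $v$. Let $u\in X^{|v|}$, $u\ne v$, and let $x$ be the letter of $u$ at the first place where $u$ and $v$ differ. Choose $r$ with $x\in P_r$. Then $u_{P_r}$ differs from $v$ at the same place, so $g_r|_u=1$. Thus, for left-normed commutators,
\[
[g_2,\dots,g_{m-1}]=v*y,\qquad\text{where } y=[y_2,\dots,y_{m-1}].
\]
This shows that $y\in B$.

To see that $y\ne1$, note that $y_r$ acts on $X$ as a 3-cycle $\tau$ on $P_r$. Let $\sigma$ be a permutation of $X$ that fixes $r$ and moves $0$ or $1$. If $[\sigma,\tau]=(\tau^\sigma)^{-1}\tau$ fixed both $0$ and $1$, then the 3-cycles $(\tau^\sigma)^{-1}$ and $\tau^{-1}$ would agree at $0$ and $1$, and so would be equal. Then $\sigma$ would commute with $\tau$ and, fixing $r$, would fix all of $P_r$, a contradiction. By induction on $r$, each $[y_2,\dots,y_r]$ moves $0$ or $1$.

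Let $M\ne1$ be a normal subgroup of $H$. By transitivity on levels, for all large $d$ some $f\in M$ moves $0^d$. By \eqref{double},
\begin{equation}\label{normal}
0^d*B'\subseteq M\qquad\text{for all large } d .
\end{equation}
If, in addition, $0*M\subseteq M$, then $f$ and $0^d*f$ are noncommuting elements of $M$. In that case $M'$ is again a nontrivial normal subgroup with $0*M'\subseteq M'$. Hence $B'\ne1$ and $B''\ne1$.

Take $1\ne h\in B'$. Replacing $h$ by a conjugate, we may assume that it moves $0^d$ for all large $d$. By \eqref{normal} for $M=\N$, the group $\N'$ contains $0^d*B''\ne1$ for large $d$. Now \eqref{normal} for $M=\N'$ gives $0^d*h\in\N'$ for all large $d$.
\end{proof}

We fix $h$, $d$ and an equality
\begin{equation}\label{self}
0^d*h=\prod_{i=1}^{\ell}[f_i,g_i],
\end{equation}
in which each $f_i$ and $g_i$ is written as a fixed product of conjugates of $h^{\pm1}$. These data depend only on $m$.

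Let $k\ge2$. A \emph{pattern} $\Pi$ is a string of zeros and boxes $\square$. An \emph{instance} of $\Pi$ is a vertex obtained by replacing each box, independently, by one of the strings
\[
0^i\,1\,0^{k-i},\qquad 0\le i<k .
\]
We call $i$ the \emph{value} of the box. The set $I(\Pi)$ of instances lies in a single level of the tree. When counting the zeros of a pattern, we do not include those that replace boxes. For $u\in\{0,1\}^*$ and distinct $p,q\in X$, let $u(p,q)$ be the result of the substitution $0\mapsto p$, $1\mapsto q$.

We say that a word $w$ \emph{carries} $v$ to $v'$ if $v^w=v'$ and $w|_v=1$. It then carries $vu$ to $v'u$ for every $u\in X^*$.

\begin{lem}\label{transport}
Fix integers $A\ge1$ and $3\le j\le m$. Let $|P|=j$, let $p,p',q\in P$ be distinct, and let $\Pi$ be a pattern with at most $k^{j-3}$ boxes and at most $Ak^{j-2}$ zeros. Then one can construct in time $2^{O(k)}$ a $P$-word that carries $u(p,q)$ to $u(p',q)$ for all $u\in I(\Pi)$ simultaneously.
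\end{lem}

\begin{proof}
We use induction on $j$, for all $A$ at once. Let $j=3$. The classical solution of the game is given by
\[
T_0(p,p')=1,\qquad T_z(p,p')=T_{z-1}(p,q)\,a_{pp'}\,T_{z-1}(q,p').
\]
Write $T_z=T_z(p,p')$. This word has length $2^z-1$. By induction on $z$, for $0\le a\le z$ it takes $p^a$ to $(p')^a$ with section $T_{z-a}$. The case $a=z$ settles patterns without boxes.

If $\Pi$ has one box, then its instances have the form $0^a10^b$, where $b\ge1$ and the sum $z=a+b\le(A+1)k$ is the same for all instances. The word $T_b$ has odd length and takes $p$ to $p'$. So it induces the transposition $(p\ p')$ on $P$ and fixes $q$. Therefore $T_z$ takes $p^aq$ to $(p')^aq$ with section $T_b|_q$. It remains to correct these sections.

The letters of $T_b$ that are erased in $T_b|_q$ are the moves of a disk along a closed walk in the triangle $P$. A closed walk uses the three sides of a triangle numbers of times that have the same parity. Hence, for one of the two choices
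\[
y_b=T_b,\qquad y_b=T_b\,a_{p'p}a_{pq}a_{qp'},
\]
the word $c_b=(T_b|_q)^{-1}y_b$ is even. Either choice carries $p^b$ to $(p')^b$, because the last three letters in the second one move the smallest disk around the triangle. Using Lemma~\ref{basic}(b), form the word
\[
T_z\prod_{b=1}^{z}\bigl((p')^{z-b}q\bigr)*_Pc_b .
\]
The subtrees rooted at the vertices $(p')^{z-b}q$ are pairwise disjoint. So this word takes $p^aq$ to $(p')^aq$ with section $y_b$, and thus carries $p^aqp^b$ to $(p')^aq(p')^b$. It is constructed in time $2^{O(z)}$, as required.

Now let $j\ge4$. Cutting $\Pi$ after every $k^{j-4}$ boxes and after every $Ak^{j-3}$ zeros, write $\Pi=\Gamma_1\cdots\Gamma_s$, where $s\le2k+1$ and each $\Gamma_i$ has at most $k^{j-4}$ boxes and at most $Ak^{j-3}$ zeros. For $0\le i\le s$ and all distinct $x,y\in P\setminus\{q\}$, we construct a $P$-word $M_i(x,y)$ that carries $u(x,q)$ to $u(y,q)$ for all $u\in I(\Gamma_1\cdots\Gamma_i)$. The words $M_0(x,y)$ are empty.

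Let $i\ge1$. Choose $r\in P\setminus\{x,y,q\}$, put $Q=P\setminus\{r\}$, and let $t\le k^{j-3}$ be the number of boxes in $\Gamma_1\cdots\Gamma_{i-1}$. The patterns $0^t$ and $0^t\Gamma_i$ satisfy the hypothesis of the lemma for $j-1$ and $A+1$. Three applications of the induction hypothesis therefore give a $Q$-word $E$ that carries, successively,
\[
q^t\,v(x,q)\ \longrightarrow\ x^t\,v(x,q)\ \longrightarrow\ y^t\,v(y,q)\ \longrightarrow\ q^t\,v(y,q)
\]
for all $v\in I(\Gamma_i)$. If $u\in I(\Gamma_1\cdots\Gamma_{i-1})$, then $u(r,q)_Q=q^t$, whatever the values of the boxes are. Since $E$ ignores the letter $r$, it carries $u(r,q)v(x,q)$ to $u(r,q)v(y,q)$. So we can put
\[
M_i(x,y)=M_{i-1}(x,r)\,E\,M_{i-1}(r,y).
\]
Each step at most doubles the length and adds $2^{O(k)}$. As $s\le2k+1$, the word $M_s(p,p')$ is constructed in time $2^{O(k)}$.
\end{proof}

Call a pattern \emph{admissible} if it has at most $k^{m-3}$ boxes and at most $3dk^{m-2}$ zeros. A word \emph{lifts $g$ over $\Pi$} if it fixes every instance of $\Pi$ and has section $g$ at each of them. Nothing is required at the other vertices of that level.

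\begin{lem}\label{lift}
Given an admissible pattern $\Pi$ and a nonempty word $w$, one can construct in time $2^{O(k)}|w|$ a word that lifts $w$ over $\Pi$.
\end{lem}

\begin{proof}
It suffices to treat $w=a_{ij}$. Let $p,q,r\in X$ be distinct. By Lemma~\ref{transport} with $P=X$, one word carries $u(p,q)$ to $u(r,q)$ for all $u\in I(\Pi)$. Let $t\le k^{m-3}$ be the number of boxes of $\Pi$. Applied to $P=X\setminus\{p\}$ and the pattern $0^t$, the same lemma gives a word that carries $q^t$ to $r^t$ and ignores $p$. This word carries $u(p,q)$ to $u(p,r)$ for all $u\in I(\Pi)$.

Since $m\ge4$, there are distinct $p,q\notin\{i,j\}$. A product $T$ of a bounded number of words of the two kinds just described carries $u=u(0,1)$ to $u(p,q)$ for all $u\in I(\Pi)$. The generator $a_{ij}$ fixes $u(p,q)$ with section $a_{ij}$. Hence $Ta_{ij}T^{-1}$ is the desired word.
\end{proof}

Define patterns $\Pi_s$ by
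\[
\Pi_0=0^d\,\square,\qquad \Pi_{s+1}=\Pi_s\Pi_s0^d .
\]
Then $\Pi_s$ has $2^s$ boxes and $(2^{s+1}-1)d$ zeros, and all its instances begin with $0^d$. A \emph{product subset} of $I(\Pi_s)$ is specified by prescribing, for each box, a set of allowed values. Since $U*h$ is trivial below every vertex of its level outside $U$, the next lemma gives control over the vertices that are not instances.

\begin{lem}\label{product}
Let $\Sigma$ be a pattern such that $\Sigma\Pi_s$ is admissible, and let $U$ be a product subset of $I(\Pi_s)$. Then one can construct in time $2^{O(k)}$ a word that lifts $U*h$ over $\Sigma$. In particular, for empty $\Sigma$, this word represents $U*h$.
\end{lem}

\begin{proof}
We use induction on $s$, for all $\Sigma$ at once. If $s=0$, then $U$ consists of at most $k$ strings in $\{0,1\}^{d+k+1}$. As $h\in B$, a word for $U*h=\prod_{u\in U}u*h$ is found in time $2^{O(k)}$, and Lemma~\ref{lift} applies to it.

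A product subset of $I(\Pi_{s+1})$ has the form $U=U_1U_20^d$, where $U_1,U_2$ are product subsets of $I(\Pi_s)$. By induction, we have a word $F$ that lifts $U_1*h$ over $\Sigma$ and a word $G$ that lifts $U_2*h$ over $\Sigma\Pi_s$. If $Y$ lifts $y\in H$ over $\Sigma\Pi_s\Pi_s$, then, by \eqref{conj}, $G^Y$ lifts $U_2*h^y$ over $\Sigma\Pi_s$. Hence, for each of the elements $g=f_i,g_i$ in \eqref{self}, there is a word $G(g)$ that lifts $U_2*g$ over $\Sigma\Pi_s$. It consists of a bounded number of copies of $G^{\pm1}$ and of lifts of fixed elements, which are provided by Lemma~\ref{lift}. Put
\[
Z=\prod_{i=1}^{\ell}\bigl[[F,G(f_i)],G(g_i)\bigr].
\]

Let $v\in I(\Sigma)$. The words $F$ and $G(g)$ fix $v$, and $F|_v=U_1*h$. The section $G(g)|_v$ fixes every vertex of $U_1$ and has section $U_2*g$ there. Applying \eqref{conj} twice, we obtain
\[
Z|_v=U_1*\prod_{i=1}^{\ell}\bigl[[h,U_2*f_i],U_2*g_i\bigr].
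\]
All vertices of $U_2$ begin with $0^d$, which is moved by $h$. By \eqref{double} and \eqref{self},
\[
Z|_v=U_1U_2*\prod_{i=1}^{\ell}[f_i,g_i]=U_1U_20^d*h .
\]
Thus $Z$ lifts $U*h$ over $\Sigma$.

If $t_s$ bounds the time and the length at step $s$, then we may take $t_0=2^{Ck}$ and $t_{s+1}=C(t_s+2^{Ck})$ for a constant $C$. Admissibility gives $s\le(m-3)\log k$, so $t_s=2^{O(k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $s=(m-3)\log k$, $\Pi=\Pi_s$ and $I=I(\Pi)$. The pattern $\Pi$ has $k^{m-3}$ boxes, and $\Pi0^{dt}$ is admissible for $0\le t\le k$. Writing the value of each box in binary, we identify $I$ with the set of assignments to
\[
\nu(k)=k^{m-3}\log k
\]
variables. Let $\Sat(\varphi)\subseteq I$ be the set of assignments that satisfy $\varphi$. We will construct a word
\begin{equation}\label{word}
W_\varphi=\bigl(\Sat(\varphi)\,0^{dk}\bigr)*h .
\end{equation}
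Since $h\ne1$, it is trivial exactly when $\varphi$ is unsatisfiable.

Adding tautological clauses, we may assume that $\varphi$ has exactly $2^k$ clauses. The assignments that falsify a given clause form a product subset $V$ of $I$, possibly empty. By Lemma~\ref{product}, we obtain in time $2^{O(k)}$ a word for
\[
(I\setminus V)*h=(I*h)(V*h)^{-1}.
\]

Suppose that $U,V\subseteq I$, $0\le t<k$, and that we have words for $U0^{dt}*h$ and $V0^{dt}*h$. Conjugating them by lifts over $\Pi0^{dt}$ and multiplying, we get words for $U0^{dt}*f_i$ and $V0^{dt}*g_i$. By \eqref{and} and \eqref{self},
\[
\prod_{i=1}^{\ell}\bigl[U0^{dt}*f_i,\ V0^{dt}*g_i\bigr]=(U\cap V)0^{d(t+1)}*h .
\]
Apply this operation in rounds $t=0,\dots,k-1$, along a complete binary tree whose leaves are the clauses. Each round multiplies the maximal length by a constant and adds $2^{O(k)}$. After $k$ rounds we have the word \eqref{word}, and the total time is $2^{O(k)}$.
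\end{proof}

\section{Proofs of Theorems~\ref{T1}, \ref{T4} and Corollaries~\ref{C1}, \ref{C2}, \ref{C3}}

We keep the notation of the last proof. Choose a constant $C_0$ so that the words $W_\varphi$ and the words of Lemma~\ref{product} have length at most $2^{C_0k}$. In the proofs of the lower bounds in Theorems~\ref{T1} and \ref{T4}, we let $n$ be large and take for $k$ the largest power of two with $2^{C_0k}\le n$. Then $k=\Theta(\log n)$ and $\nu(k)=\Theta(\Lambda_m(n))$.

\begin{proof}[Proof of Theorem~\ref{T1}]
The upper bound follows from Lemma~\ref{count}.

For the lower bound, recall that $\Pi=\Pi_{s-1}\Pi_{s-1}0^d$. Let $\varphi$ express that the first and second halves of an assignment coincide. This takes $\nu(k)\le2^k$ clauses. By \eqref{word}, for every $u\in I(\Pi_{s-1})$,
\[
W_\varphi|_u=\bigl(u\,0^{d(k+1)}\bigr)*h .
\]
These automorphisms are pairwise distinct, and so $\bar\theta_m(n)\ge2^{\nu(k)/2}$.
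\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Part (a). Let $\varphi$ be a 3-CNF in $N$ variables without repeated clauses, and let $k$ be the least power of two with $\nu(k)\ge N$. Then $\nu(k)=O(N)$ and $k=o(N)$. The formula has $O(N^3)$ clauses, which is less than $2^k$ for large $N$. So $W_\varphi$ is constructed in time $2^{o(N)}$. Its length is at most $n=2^{C_0k}$, and $\Lambda_m(n)\le C_1N$ for a constant $C_1$.

An algorithm that solves the word problem in time $O(2^{c\Lambda_m(n)})$ thus decides the satisfiability of $\varphi$ in time $O(2^{cC_1N})$. For $c=\varepsilon/C_1$, this contradicts ETH. In particular, the word problem is not in $\mathbf P$, because $\log n=o(\Lambda_m(n))$. If it were $\mathbf{coNP}$-complete, then Theorem~\ref{T2} would decide satisfiability in time $2^{(\log N)^{O(1)}}$, again contrary to ETH.

Part (b). Consider a graph whose vertex set, after the addition of isolated vertices, is $\{0,1\}^b$, and let $2\le r\le2^b$. Use $rb$ variables to describe an $r$-tuple of vertices. For all $i<j$ and each ordered pair $(x,y)$ of equal or nonadjacent vertices, write the clause that forbids the $i$th and $j$th entries to be $x$ and $y$. The resulting CNF has at most $r^22^{2b}\le2^{4b}$ clauses, and it is satisfiable if and only if the graph has an $r$-clique.

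Let $k$ be the least power of two with $k\ge\max(4b,2^r)$. Then $\nu(k)\ge k\log k\ge rb$, so Theorem~\ref{T3} applies. If the word problem is in $\mathbf P$, the existence of an $r$-clique is decided in time $2^{O(k)}=2^{O(2^r)}(2^b)^{O(1)}$. Hence $\mathbf{FPT}=\mathbf{W[1]}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
The word problem of a finitely generated group is in $\mathbf{NP}$ if the group embeds in a finitely presented group with polynomially bounded Dehn function \cite{BORS}. The same is true if the group has a presentation with relator set in $\mathbf{NP}$ and polynomially bounded Dehn $1$-function \cite[Theorem 1.3]{GI}. In either case, the reduction in the proof of Corollary~\ref{C1}(a) would recognize the unsatisfiable 3-CNFs in nondeterministic time $2^{O(k)}=2^{o(N)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
By Lemma~\ref{depth}, the active vertices for a word of length at most $n$ have length less than some $L=O((\log n)^{m-2})$. Hence $d_m(n)\le L$, and a nontrivial element of length at most $n$ acts nontrivially on $X^L$. The group induced on this level has order at most $(m!)^{m^L}$. This proves both upper bounds.

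Now take $v\in I$ and put $L=|v|$, so that $L\ge k^{m-2}+d$. By Lemma~\ref{product}, the element $v*h$ is represented by a word $w$ of length at most $n$. If $|u|\le L-d$, then $w|_u$ fixes $X^d$ pointwise, whereas $w|_v=h$ does not. Therefore $d_m(n)>L-d\ge k^{m-2}$.

Let $M$ be a normal subgroup of $H$ that does not contain $v*h$. If $M$ acted nontrivially on $X^L$, then, by transitivity, some element of $M$ would move $v$. Since $v*B\subseteq H$, identity \eqref{double} would give $v*B'\subseteq M$, which is impossible because $h\in B'$. Thus $M$ acts trivially on $X^L$. Among the conjugates of $0^{L-d}*h$ there are $m^{L-d}$ elements that act on $X^L$ nontrivially and with pairwise disjoint supports. Consequently, $|H/M|\ge2^{m^{L-d}}$ and $\log\log\rho_H(n)\ge k^{m-2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C3}]
If $H_m$ embeds in a finitely generated residually finite group $G$, then $\rho_{H_m}(n)\le\rho_G(Cn)$ for some constant $C$. By Theorem~\ref{T4}, it suffices to show that $\log\log\rho_G(n)=O((\log n)^{m-3})$ for the groups in question. For $G=H_{m-1}$ with $m\ge5$, this is again Theorem~\ref{T4}.

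Let $G$ be a finitely generated contracting group, which includes the case $G=H_3$. The sections of an element of length at most $n$ at a suitable level $O(\log n)$ lie in a fixed finite set \cite[Section 2.11]{Nek}. The nontrivial members of this set all act nontrivially on one fixed level. Hence every nontrivial element of length at most $n$ acts nontrivially on a level $O(\log n)$, and $\log\log\rho_G(n)=O(\log n)$.
\end{proof}

\end{document}
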